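# A two-point proof of the dimension-free mean-field bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Augeri proved that the free energy of a Gibbs measure on the discrete cube exceeds its mean-field approximation by at most a universal constant times the Rademacher width of the set of gradients. We give a half-page proof that uses only induction on the dimension, the mean value theorem, and the fact that a convex function lies below its chords. It yields the constant 2, which we show is optimal. It also applies to every product measure on $[-1,1]^n$.

## 1. Introduction

Write $C_n=\{-1,1\}^n$ and $Q_n=[-1,1]^n$, and let $\varepsilon=(\varepsilon_1,\dots,\varepsilon_n)$ be uniform on $C_n$. For $y\in Q_n$, in any dimension $n$, put

$$
I(y)=\sum_{i=1}^n\Big(\frac{1+y_i}{2}\log(1+y_i)+\frac{1-y_i}{2}\log(1-y_i)\Big),
$$

with $0\log 0=0$. For a nonempty bounded set $V\subset\mathbb R^n$, put

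$$
h_V(z)=\sup_{\xi\in V}\langle \xi,z\rangle,\qquad b(V)=\mathbb E\,h_V(\varepsilon).
$$

The function $h_V$ is finite, convex and positively homogeneous. The number $b(V)\ge0$ is the *Rademacher width* of $V$.

**Theorem 1.** *Let $f:\mathbb R^n\to\mathbb R$ be continuously differentiable, and let $V=\nabla f(Q_n)$. Then*

$$
\log\mathbb E\,e^{f(\varepsilon)}\le\sup_{y\in Q_n}\{f(y)-I(y)\}+2\,b(V). \tag{1}
$$

With an unspecified universal constant in place of 2, this is the main theorem of Augeri [2]. Our comparisons are with the arXiv version of that paper.

### Previous results

Chatterjee and Dembo [7] showed that the mean-field approximation is accurate when the set of gradients has small metric entropy. Eldan [8] introduced the Gaussian width $w(V)$ as a measure of complexity, and Austin [3] treated general product spaces. Augeri [1] obtained an error $O(n^{1/3}w(V)^{2/3})$, and then the dimension-free error $O(b(V))$ in [2].

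The proof in [2] is the only earlier proof of the dimension-free bound that I know. It has three stages.

1. A result from [1] reduces the theorem to an exponential integrability inequality for Bernoulli processes.
2. A new transport-entropy inequality is established, with its equality cases. Through Kantorovich duality, it reduces the problem to bounding the supremum of an auxiliary centered process.
3. That supremum is bounded using Talagrand's majorizing measure theorem and the Bednorz–Latała solution of the Bernoulli conjecture [4].

The third stage can be shortened. There are now more direct proofs of the Bernoulli theorem, by Liu and Zadik [11] and by Bednorz, Martynek and Meller [5]. Alternatively, one can treat the auxiliary process by symmetrization and the contraction principle. Either change leaves the first two stages in place.

### What is new

- Section 2 gives a complete proof of Theorem 1 that uses none of the three stages. It needs no transport, duality, minimax theorem, chaining or contraction principle.
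- Section 3 shows that the constant 2 is optimal.
- Section 4 extends the bound to all product measures on $Q_n$. The extension in [2] assumes a transport-entropy inequality saturated by exponential tilts. We also recover, with explicit constants, the Bernoulli integrability inequality, the Ising bound and the large deviation bound of [2].

Sections 3 and 4 are not needed for Theorem 1.

## 2. The proof

**Lemma 2.** *Let $F:C_n\to\mathbb R$ be any function and let $g:\mathbb R^n\to\mathbb R$ be convex. If*

$$
F(x)\le I(y)+g(x-y)\qquad\text{for all }x\in C_n,\ y\in Q_n, \tag{2}
$$

*then $\log\mathbb E\,e^{F(\varepsilon)}\le\mathbb E\,g(2\varepsilon)$.*

*Proof.* Let $n=1$ and put $Z=\mathbb E\,e^{F(\varepsilon)}$. The two positive numbers $e^{F(\pm1)}/Z$ have average 1, so they equal $1\pm y$ for some $y\in(-1,1)$. Let $X=\pm1$ with probabilities $(1\pm y)/2$. Taking expectations in $F(X)=\log Z+\log(1+yX)$ and then using (2), we get

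$$
\log Z=\mathbb E F(X)-I(y)\le\mathbb E\,g(X-y)\le\frac{g(-2)+g(2)}2. \tag{3}
$$

The last step holds because $X-y$ has mean zero and takes values in $[-2,2]$, where $g$ lies below its chord. This proves the case $n=1$.

Let $n>1$. For $x\in C_{n-1}$ and $z\in\mathbb R^{n-1}$, put

$$
\bar F(x)=\log\mathbb E\,e^{F(x,\varepsilon_n)},\qquad \bar g(z)=\mathbb E\,g(z,2\varepsilon_n).
$$

Fix $x\in C_{n-1}$ and $y\in Q_{n-1}$. Since $I$ is a sum over coordinates, the one-variable functions $F(x,\cdot)-I(y)$ and $g(x-y,\cdot)$ satisfy (2). The case $n=1$ therefore gives

$$
\bar F(x)\le I(y)+\bar g(x-y).
$$

As $\bar g$ is convex, the induction hypothesis applies to $\bar F$ and $\bar g$. Its conclusion is the required inequality. ∎

*Proof of Theorem 1.* Let $S=\sup_{Q_n}(f-I)$. By the mean value theorem, for all $x,y\in Q_n$,

$$
f(x)\le f(y)+h_V(x-y)\le I(y)+S+h_V(x-y). \tag{4}
$$

Apply Lemma 2 with $F=f$ and $g=S+h_V$, for which $\mathbb E\,g(2\varepsilon)=S+2b(V)$. ∎

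### Origin of the ingredients

The induction is the usual tensorization argument for infimum-convolution inequalities, as in Maurey [12]. The inequalities of this type in [10, 15] use a dilated cost, here $I(\cdot/\beta)$. As Augeri points out in [2], that dilation changes the mean-field functional. Lemma 2 keeps $I$ exact and dilates $g$ instead, which only doubles the error term.

The induction also has a martingale reading. Let $X$ have law proportional to $e^F$, and let $M_i=\mathbb E[X_i\mid X_1,\dots,X_{i-1}]$. The $n$-dimensional form of (3) is

$$
\log\mathbb E\,e^{F(\varepsilon)}=\mathbb E[F(X)-I(M)]\le\mathbb E\,g(X-M)\le\mathbb E\,g(2\varepsilon).
$$

The equality is the chain rule for entropy. The last step is the classical domination of bounded martingale differences by independent signs; see Jakubowski and Kwapień [9]. Pisier [14] notes, in another context, that this domination does not require the Bednorz–Latała theorem. A related passage from a logarithmic normalizing constant to a supremum of martingales appears in the work of Opper and Haussler [13] and Cesa-Bianchi and Lugosi [6] on prediction with logarithmic loss. The proof above invokes none of these results.

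## 3. The constant is optimal

**Proposition 3.** *If (1) holds for all $n$ and $f$ with a constant $\kappa\ge0$ in place of 2, then $\kappa\ge2$.*

*Proof.* Fix $m\in(-1,1)$ and $\lambda,\beta>0$. Write $a=\operatorname{artanh}m$ and $\mathbf 1=(1,\dots,1)$, and let $|\cdot|$ denote the Euclidean norm. Take $f=\ell+\lambda u$, where

$$
\ell(y)=a\sum_i y_i-n\log\cosh a,\qquad u(y)=\frac1\beta\log\sum_i e^{\beta y_i}.
$$

We estimate the three terms in (1).

*The width.* Each $\nabla u(y)$ is a probability vector. Hence $u$ is 1-Lipschitz, and

$$
b(V)\le\mathbb E\Big[a\sum_i\varepsilon_i+\lambda\max_i\varepsilon_i\Big]\le\lambda.
$$

*The free energy.* On $C_n$ we have $e^{\ell(x)}=\prod_i(1+mx_i)$. Let $X_1,\dots,X_n$ be independent signs with mean $m$. By Jensen's inequality and $u(x)\ge\max_i x_i$,

$$
\log\mathbb E\,e^{f(\varepsilon)}=\log\mathbb E\,e^{\lambda u(X)}\ge\lambda\,\mathbb E\max_iX_i=\lambda\Big(1-2\Big(\frac{1-m}2\Big)^n\Big).
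$$

*The supremum.* The affine function $\ell$ is tangent to $I$ at $m\mathbf 1$. The Hessian of $I$ is diagonal, with entries $1/(1-y_i^2)\ge1$. Thus $I(y)\ge\ell(y)+r^2/2$ on $Q_n$, where $r=|y-m\mathbf 1|$. It follows that

$$
f(y)-I(y)\le\lambda u(m\mathbf 1)+\lambda r-\frac{r^2}2\le\lambda\Big(m+\frac{\log n}\beta+\frac\lambda2\Big).
$$

Combining the three estimates and dividing by $\lambda$ gives

$$
\kappa\ge1-m-2\Big(\frac{1-m}2\Big)^n-\frac{\log n}\beta-\frac\lambda2.
$$

Let $\lambda\to0$ and $\beta\to\infty$, then $n\to\infty$, and finally $m\to-1$. ∎

## 4. Consequences and extensions

### 4.1 Discrete gradients and the Ising model

Let $\mu_y$ be the product measure on $C_n$ with mean $y$. Any $f:C_n\to\mathbb R$ extends to a multilinear polynomial $\tilde f$, and $\tilde f(y)=\int f\,d\mu_y$ on $Q_n$. The discrete gradient $Df$ is the restriction of $\nabla\tilde f$ to $C_n$.

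The coordinates of $\nabla\tilde f$ are also multilinear, so $\nabla\tilde f(y)=\int Df\,d\mu_y$ lies in the convex hull of $Df(C_n)$. Taking a convex hull does not change $b$. Theorem 1 therefore gives the product-measure form of the bound:

$$
\log\mathbb E\,e^{f(\varepsilon)}\le\sup_{y\in Q_n}\Big\{\int f\,d\mu_y-I(y)\Big\}+2\,b\big(Df(C_n)\big).
$$

For the Ising potential $f(x)=\langle x,Jx\rangle+\langle c,x\rangle$, with $J$ real symmetric, we have $V=2JQ_n+c$. By the Cauchy–Schwarz inequality, the error in (1) is

$$
2b(V)=4\,\mathbb E\|J\varepsilon\|_1\le4\sqrt n\,\Big(\sum_{i,j}J_{ij}^2\Big)^{1/2}.
$$

### 4.2 Arbitrary product measures

Let $\rho=\rho_1\otimes\dots\otimes\rho_n$ be a product probability measure on $Q_n$. Put

$$
\Lambda_\rho(\xi)=\log\int e^{\langle\xi,x\rangle}\,d\rho(x),\qquad I_\rho(y)=\sup_{\xi\in\mathbb R^n}\{\langle\xi,y\rangle-\Lambda_\rho(\xi)\}.
$$

The function $I_\rho(y)=\sum_iI_{\rho_i}(y_i)$ is convex, takes values in $[0,\infty]$, and vanishes at the mean of $\rho$. When $\rho$ is uniform on $C_n$, it equals $I$ on $Q_n$.

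**Lemma 4.** *Let $F:Q_n\to\mathbb R$ be bounded and Borel measurable, and let $g:\mathbb R^n\to\mathbb R$ be convex. If $F(x)\le I_\rho(y)+g(x-y)$ for all $x,y\in Q_n$, then*

$$
\log\int e^F\,d\rho\le\mathbb E\,g(2\varepsilon).
$$

*Proof.* Let $n=1$ and $Z=\int e^Fd\rho$. Let $X$ have law $Z^{-1}e^Fd\rho$, and put $y=\mathbb EX$. For every $\xi\in\mathbb R$, Jensen's inequality gives

$$
\xi y-\mathbb EF(X)\le\log\mathbb E\,e^{\xi X-F(X)}=\Lambda_\rho(\xi)-\log Z.
$$

Hence $I_\rho(y)<\infty$ and $\log Z\le\mathbb EF(X)-I_\rho(y)$. This replaces the equality in (3), and the other two steps of (3) are unchanged.

The induction is also unchanged. At points $y$ of infinite cost, the required inequality between $\bar F$ and $\bar g$ holds trivially. ∎

**Corollary 5.** *Let $\rho$ be any product probability measure on $Q_n$.*

*(a) For every continuously differentiable $f:\mathbb R^n\to\mathbb R$,*

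$$
\log\int e^f\,d\rho\le\sup_{Q_n}(f-I_\rho)+2\,b\big(\nabla f(Q_n)\big).
$$

*(b) For every nonempty bounded $V\subset\mathbb R^n$,*

$$
\log\int\exp\Big(\sup_{\xi\in V}\{\langle\xi,x\rangle-\Lambda_\rho(\xi)\}\Big)\,d\rho(x)\le2\,b(V).
$$

*Proof.* For (a), use (4) with $I_\rho$ in place of $I$ and apply Lemma 4. For (b), the definition of $I_\rho$ gives

$$
\langle\xi,x\rangle-\Lambda_\rho(\xi)\le I_\rho(y)+\langle\xi,x-y\rangle.
$$

Take the supremum over $\xi\in V$ and apply Lemma 4 with $g=h_V$. ∎

For the uniform measure on $C_n$, part (b) is the strong integrability inequality of [2].

### 4.3 Nonlinear large deviations

**Corollary 6.** *Let $\rho$ be a product probability measure whose support is $C_n$. Let $f:\mathbb R^n\to\mathbb R$ be continuously differentiable, and put*

$$
V=\nabla f(Q_n),\qquad L=\sup_{\xi\in V}|\xi|,\qquad\phi(s)=\inf\{I_\rho(y):y\in Q_n,\ f(y)\ge s\}.
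$$

*Then, for all $t\in\mathbb R$ and $\delta>2b(V)$,*

$$
\rho(f\ge t)\le\Big(1+\frac{2L\sqrt n}{\delta-2b(V)}\Big)\,e^{-\phi(t-\delta)}.
$$

The corresponding theorem of [2] concerns independent signs equal to 1 with probability $p$. It assumes that $\phi(s)>\phi(t-\delta)$ for all $s>t-\delta$, and its prefactor depends on $p$. The multiplier argument at the end of the following proof is adapted from [2].

*Proof.* Since $\rho$ has support $C_n$, the function $I_\rho$ is finite on $Q_n$. For $x\in Q_n$ and $\theta\ge0$, put

$$
G_x(\theta)=\inf_{y\in Q_n}\big\{I_\rho(y)+\theta\,(h_V(x-y)-\delta)\big\}.
$$

This is Lipschitz in $x$. Lemma 4 with $g=\theta(h_V-\delta)$ gives

$$
\int e^{G_x(\theta)}\,d\rho(x)\le e^{-\theta(\delta-2b(V))}.
$$

As a function of $\theta$, $G_x$ is an infimum of affine functions with slopes in $[-2L\sqrt n-\delta,\,2L\sqrt n]$. It is therefore Lipschitz, with $G_x'\le2L\sqrt n$ almost everywhere. Since $G_x(0)=0$,

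$$
\sup_{\theta\ge0}e^{G_x(\theta)}\le1+2L\sqrt n\int_0^\infty e^{G_x(\theta)}\,d\theta.
$$

Integrating in $x$, we obtain

$$
\int\sup_{\theta\ge0}e^{G_x(\theta)}\,d\rho(x)\le1+\frac{2L\sqrt n}{\delta-2b(V)}.
$$

By Markov's inequality, it now suffices to show that $f(x)\ge t$ implies $G_x(\theta)\ge\phi(t-\delta)$ for some $\theta\ge0$.

Fix such an $x$, and for $s\in\mathbb R$ put

$$
v(s)=\inf\{I_\rho(y):y\in Q_n,\ h_V(x-y)\le s\}\in[0,\infty].
$$

The function $v$ is convex and nonincreasing. It is finite for $s\ge0$, as the choice $y=x$ shows. So it has a subgradient $-\theta\le0$ at $\delta>0$. For every $y\in Q_n$,

$$
I_\rho(y)\ge v\big(h_V(x-y)\big)\ge v(\delta)-\theta\,(h_V(x-y)-\delta).
$$

Hence $G_x(\theta)\ge v(\delta)$. Finally, $h_V(x-y)\le\delta$ implies $f(y)\ge t-\delta$ by the first inequality in (4). Thus $v(\delta)\ge\phi(t-\delta)$. ∎

## References

[1] F. Augeri, Nonlinear large deviation bounds with applications to Wigner matrices and sparse Erdős–Rényi graphs, *Ann. Probab.* 48 (2020).

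[2] F. Augeri, A transportation approach to the mean-field approximation, arXiv:1903.08021 (2019).

[3] T. Austin, The structure of low-complexity Gibbs measures on product spaces, *Ann. Probab.* 47 (2019).

[4] W. Bednorz and R. Latała, On the boundedness of Bernoulli processes, *Ann. of Math.* 180 (2014), 1167–1203.

[5] W. Bednorz, R. Martynek and R. Meller, A short proof of the Bernoulli decomposition theorem, arXiv:2609.21476 (2026).

[6] N. Cesa-Bianchi and G. Lugosi, Worst-case bounds for the logarithmic loss of predictors, *Machine Learning* 43 (2001), 247–264.

[7] S. Chatterjee and A. Dembo, Nonlinear large deviations, *Adv. Math.* 299 (2016).

[8] R. Eldan, Gaussian-width gradient complexity, reverse log-Sobolev inequalities and nonlinear large deviations, *Geom. Funct. Anal.* 28 (2018).

[9] J. Jakubowski and S. Kwapień, On multiplicative systems of functions, *Bull. Acad. Polon. Sci. Sér. Sci. Math.* 27 (1979).

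[10] R. Latała and J. O. Wojtaszczyk, On the infimum convolution inequality, *Studia Math.* 189 (2008).

[11] J. Liu and I. Zadik, A Bayesian proof of the Bernoulli theorem, arXiv:2608.11031 (2026).

[12] B. Maurey, Some deviation inequalities, *Geom. Funct. Anal.* 1 (1991).

[13] M. Opper and D. Haussler, Worst case prediction over sequences under log loss, in *The Mathematics of Information Coding, Extraction and Distribution*, Springer, 1999.

[14] G. Pisier, A note on Sidon sets in bounded orthonormal systems, arXiv:1704.02969 (2017).

[15] M. Strzelecka, M. Strzelecki and T. Tkocz, On the convex infimum convolution inequality with optimal cost function, arXiv:1702.07321 (2017).
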